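\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Reg}{\mathit{Regret}}
\newcommand{\Flip}{\mathit{Flip}}

\begin{document}

\title{Short Proofs for the Query Complexity of Correlated Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hart and Nisan showed that finding a correlated equilibrium of an $n$-player
game by payoff queries is exponentially hard if the algorithm is
\emph{deterministic} or if the equilibrium is \emph{exact}. We give short,
self-contained proofs of both results. The first rests on one inequality
for a weighted count of nearby queries. The second rests on one explicit
game and a union bound. That game has payoffs in $\{0,1\}$, and a small
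addition to it handles outputs of arbitrary support, so we also answer two
questions that Hart and Nisan left open.
\end{abstract}

\section{Introduction}

In a game with $n$ players who have two strategies each (a
\emph{bi-strategy} game), a \emph{correlated equilibrium} (Aumann 1974) is a
distribution on the $2^n$ strategy profiles that satisfies $2n$ linear
inequalities. Randomized regret-based procedures satisfy these inequalities
approximately after reading polynomially many payoffs (Foster and Vohra
1997, Hart and Mas-Colell 2000; see also Goldberg and Roth 2016). Babichenko
and Barman (2015) proved that an algorithm that is both deterministic and
exact needs exponentially many payoff queries. Hart and Nisan (2018) proved
that either requirement alone already forces an exponential cost, where the
\emph{cost} is the number of queries plus the size of the support of the
output.

Their two proofs go through auxiliary problems on the hypercube. The
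deterministic bound is proved first for ``polite'' algorithms. A general
algorithm is then made polite by means of a closure operation and two
applications of the edge-isoperimetric inequality. The randomized bound uses
two auxiliary problems, a Hamiltonian path followed by a random walk, edge
weights that become exponentially large, and the mixing time of the
hypercube. The only later simplification we know of, proposed by Goldberg
and Katzman (2021) for the deterministic bound, has a gap; see Section 2 (b).

We prove both theorems directly, without using any outside result.

\bigskip

\noindent\textbf{Theorem A.} \emph{Fix $\varepsilon$, and consider
\textbf{deterministic} algorithms for $n$-player bi-strategy games with
payoffs in $\{0,1\}$.}

\emph{(i) If $\varepsilon<1/2$, finding an $\varepsilon$-correlated
equilibrium takes $2^{\Omega(n)}$ queries in the worst case.}

\emph{(ii) If $\varepsilon<1$, finding a distribution under which no player
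gains more than $\varepsilon$ by always playing the opposite of the
recommended strategy has worst-case cost $2^{\Omega(n)}$.}

\bigskip

\noindent Hart and Nisan state their theorem with $\varepsilon=1/2$, and their
argument establishes (ii) for this value. Under their definition of an
$\varepsilon$-correlated equilibrium the value $1/2$ itself has to be
excluded, and the range in (i) is the best possible; see Section 2 (a).

\bigskip

\noindent\textbf{Theorem B.} \emph{Suppose that a randomized algorithm finds,
with probability at least $1/2$, an \textbf{exact} correlated equilibrium of
each $n$-player bi-strategy game with payoffs in $\{0,1\}$. Then its expected
cost on some such game is $\Omega(2^{n/4}/\sqrt n)$.}

\bigskip

\noindent The original theorem is a $2^{\Omega(n)}$ bound for payoffs that are
$b$-bit integers with $b=\Omega(n)$. Theorem B gives such a bound for every
$b\geq1$, which answers Open Problem 3 of Hart and Nisan.\footnote{The
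numbering is that of the December 2016 version of their paper.}

The table compares the proofs.
\[
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l||p{4.7cm}|p{4.3cm}||}
\hline\hline
 & \textbf{Hart and Nisan} & \textbf{This paper}\\ \hline\hline
\textbf{Theorem A} & closure, polite simulation, isoperimetric inequality
 & one averaging inequality (Lemma \ref{l:weight})\\ \hline
\textbf{Theorem B} & two auxiliary problems, mixing time, large payoffs
 & a telescoping sum and a union bound (Lemmas \ref{l:end}, \ref{l:hide})\\
\hline\hline
\end{tabular}
\]

\bigskip

\noindent\textbf{Remark: Sources of the ideas.} In Theorem A, as in Hart and
Nisan's proof, the adversary makes players prefer profiles that are settled
later. What is new is that a threshold on a weighted sum decides when a
profile is settled. Exponential weights of this kind are familiar from
positional games (Erd\H{o}s and Selfridge 1973).

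In Theorem B we keep Hart and Nisan's plan: add up the equilibrium
inequalities along a random walk, and concede one block of the walk for each
query. Babichenko and Barman also add up these inequalities, and hiding the
end of a walk goes back to Aldous (1983). The particular walk, which
refreshes the coordinates in cyclic order, is from Aaronson (2006). What is
new is a second team of players, which does the work of both the Hamiltonian
path and the large weights. Pairing players in this way is reminiscent of
imitation games (McLennan and Tourky 2010, Babichenko 2016).

\section{Variations and an Open Problem}

The notation used here is defined in Section \ref{s:model}.

\bigskip

\noindent\textbf{(a) The value $\varepsilon=1/2$}

Put probability $1/2$ on each of the profiles $(0,\dots,0)$ and
$(1,\dots,1)$. A deviation to a fixed strategy changes the play only half of
the time, so this is a $1/2$-CE of every game with payoffs in $[0,1]$. No
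lower bound can therefore hold for $1/2$-CE. Goldberg and Katzman (2021) also
note that this value requires no queries.

Hart and Nisan's reduction bounds the sum of all $2n$ regrets by $n/2$. This
is valid for a $1/4$-CE. It is also valid when the two regrets of each player
add up to at most $1/2$, as they do if approximation is measured by swap
regret. Theorem A covers both readings.

\bigskip

\noindent\textbf{(b) Matching pennies}

The argument of Goldberg and Katzman (2021) answers queries according to
$n/2$ separate games of matching pennies. It relies on the claim (Lemma 3 of
the arXiv version) that an approximate CE of this game gives exponentially
small probability to each profile.

This claim fails for correlated play. Draw two independent fair bits
$\alpha,\beta$, and let \emph{every} pair play $(\alpha,\beta)$. The result is
an exact CE supported on four profiles. Querying these profiles and their
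neighbors, at most $4(n+1)$ queries in all, certifies it in every game
consistent with the answers. Since every game has a CE of small support, the
same objection applies to any game fixed in advance.

\bigskip

\noindent\textbf{(c) Outputs with large support}

Theorem A (i) counts only queries. In Section \ref{s:password} we add a third
team to the game of Theorem B and obtain an exponential bound on the number
of queries alone, for algorithms that may err. This answers Open Problem 2 of
Hart and Nisan.

\bigskip

\noindent\textbf{(d) Small success probability and small error}

Let $k=\lfloor n/2\rfloor$. The proof of Theorem B shows that, on some game,
the probability of succeeding at cost at most $T$ is at most $kT^2 2^{-k}$.
So the expected cost remains $2^{\Omega(n)}$ when the success probability is
only $2^{-o(n)}$.

For an $\varepsilon$-CE we have $\Flip_i\leq2\varepsilon$, and the computation
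in Lemma \ref{l:end} gives the state $z_L$ probability at least
$2^{-k}-(2k+2)\varepsilon$. So Theorem B also holds for
$\varepsilon<2^{-k}/(2k+2)$.

\bigskip

\noindent\textbf{(e) The exponents}

We have chosen short arguments over good constants. Our exponents are smaller
than those inside Hart and Nisan's proofs, which give about $2^{n/8}$ in the
deterministic case and $2^{n/3}/n$ in the randomized case with large payoffs.

\bigskip

\textbf{Open Problem.} Can the bound of Theorem B be raised to $2^{n-o(n)}$
for payoffs in $\{0,1\}$?

\section{Model and Preliminaries}\label{s:model}

\subsection{Regrets and Equilibria}

\begin{itemize}
\item \textbf{Games.} A game consists of payoff functions
$u_i:\{0,1\}^n\to[0,1]$ for $i=1,\dots,n$. We write $v^{(i)}$ for $v$ with
its $i$th bit flipped, and $d(v,q)$ for the Hamming distance.

\item \textbf{Regrets.} For a distribution $x$ on profiles, a player $i$, and
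$b\in\{0,1\}$, let
\[
\Reg_{i\to b}(x)=\sum_{v:\,v_i\neq b}x(v)\bigl(u_i(v^{(i)})-u_i(v)\bigr).
\]
The gain from always playing the opposite of the recommendation is
\[
\Flip_i(x)=\Reg_{i\to0}(x)+\Reg_{i\to1}(x)
=\sum_v x(v)\bigl(u_i(v^{(i)})-u_i(v)\bigr).
\]

\item \textbf{Equilibria.} We call $x$ an \emph{$\varepsilon$-correlated
equilibrium} ($\varepsilon$-CE) if all $2n$ regrets are at most
$\varepsilon$, and a \emph{CE} if they are all at most $0$. In a CE,
$\Flip_i(x)\leq0$ for every $i$.
\end{itemize}

\subsection{Algorithms and Their Cost}

An algorithm adaptively queries profiles $v$, receives
$(u_1(v),\dots,u_n(v))$ in reply, and outputs a distribution. Its \emph{cost}
is the number of queries plus the size of the support of the output. A
randomized algorithm is a distribution over deterministic ones.

An algorithm of cost at most $T$ can be made to end by querying every profile
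in the support of its output, with at most $T$ queries in total. By repeating
queries we can make the total exactly $T$.

\section{The Deterministic Lower Bound}

This section proves Theorem A. The adversary gives each profile a weight that
measures how many queries lie near it, and fixes the payoffs at a profile as
soon as its weight reaches $1$. At that moment most of its neighbors are
still free.

\subsection{Weights}

Fix a constant $0<\lambda<1$, and let
\[
T=\bigl\lfloor\lambda^{2-\lambda^2n}\bigr\rfloor,
\]
which is $2^{\Omega(n)}$ for large $n$. Given queries $q_1,\dots,q_T$, the
\emph{weight} of $v$ at time $t\leq T$ is
\[
w_t(v)=\sum_{j=1}^{t}\lambda^{d(v,q_j)}.
\]

\begin{lemma}\label{l:weight}
If $w_t(v)\leq2$, then $w_t(v^{(i)})\geq1$ for at most $5\lambda n$ players
$i$.
\end{lemma}

\begin{proof}
For a query $q$ at distance $d$ from $v$,
\[
\frac1n\sum_{i=1}^n\lambda^{d(v^{(i)},q)}
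=\frac dn\,\lambda^{d-1}+\Bigl(1-\frac dn\Bigr)\lambda^{d+1}
\leq2\lambda^{d+1}+\lambda^{\lambda^2n-1},
\]
because $\frac dn\lambda^{d-1}$ is at most $\lambda^{d+1}$ when
$d\leq\lambda^2n$, and at most $\lambda^{\lambda^2n-1}$ otherwise. Summing
over the queries gives
\[
\frac1n\sum_{i=1}^n w_t(v^{(i)})
\leq2\lambda w_t(v)+T\lambda^{\lambda^2n-1}\leq5\lambda,
\]
and the lemma follows from Markov's inequality.
\end{proof}

\subsection{The Adversary}

Call the profiles in $M_t=\{v:w_t(v)\geq1\}$ \emph{marked}. These sets
increase with $t$, starting from $M_0=\emptyset$. On receiving $q_t$, the
adversary fixes the payoffs at each newly marked profile
$v\in M_t\setminus M_{t-1}$ by the rule
\begin{equation}\label{e:rule}
u_i(v)=\begin{cases}1&\text{if }v^{(i)}\in M_t,\\0&\text{otherwise.}\end{cases}
\end{equation}
Since $q_t\in M_t$, it can then answer the query.

\bigskip

\begin{proof}[Proof of Theorem A]
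Let an algorithm make $T$ queries against this adversary and output $x$. We
choose the payoffs outside $M_T$ so that $x$ is a wrong answer. None of these
payoffs was queried, so the algorithm outputs $x$ on the resulting game.

Let $t(v)$ be the time at which $v$ is marked, with $t(v)=T$ if it never is.
Say that player $i$ is \emph{blocked} at $v$ if $v^{(i)}\in M_{t(v)}$. Each
query adds at most $1$ to a weight, so $w_{t(v)}(v)\leq2$. By Lemma
\ref{l:weight}, at most $5\lambda n$ players are blocked at each profile.
Hence some player $i$ is blocked with $x$-probability at most $5\lambda$. Fix
this player, and give all the others payoff $0$ outside $M_T$.

If $i$ is not blocked at $v$, then (\ref{e:rule}) gives
\begin{equation}\label{e:free}
u_i(v)=0\ \text{ if }v\in M_T,\qquad
u_i(v^{(i)})=1\ \text{ if }v^{(i)}\in M_T.
\end{equation}
For the second statement, note that $v^{(i)}$ is marked after time $t(v)$.
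Thus $t(v)<T$, and $v$ was marked before $v^{(i)}$.

(i) Choose $b$ such that $v_i\neq b$ has $x$-probability at least $1/2$.
Outside $M_T$, pay player $i$ the amount $1$ for playing $b$ and $0$
otherwise. Together with (\ref{e:free}), this gives $u_i(v)=0$ and
$u_i(v^{(i)})=1$ whenever $v_i\neq b$ and $i$ is not blocked at $v$. At a
blocked profile the deviation loses at most $1$. Therefore
\[
\Reg_{i\to b}(x)\geq(1/2-5\lambda)-5\lambda,
\]
which exceeds $\varepsilon$ when $\lambda<(1/2-\varepsilon)/10$.

(ii) If the cost is at most $T$, we may assume that the support of $x$ was
queried, and so lies in $M_T$. Outside $M_T$, pay player $i$ the amount $1$.
By (\ref{e:free}), flipping gains $1$ at each profile of the support where
$i$ is not blocked. Therefore $\Flip_i(x)\geq1-10\lambda$, which exceeds
$\varepsilon$ when $\lambda<(1-\varepsilon)/10$.
\end{proof}

\section{The Randomized Lower Bound}

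This section proves Theorem B. Two teams of players control one point of a
hypercube. The first team forces every CE to put positive probability on the
origin. The second forces it to put at least as much on the end of a random
walk that starts there, and this end is hard to find.

\subsection{A Game with Two Teams}

Let $k=\lfloor n/2\rfloor$. The \emph{state} of a profile $v$ is the point
$s\in\{0,1\}^k$ with $s_i=v_i\oplus v_{k+i}$. Thus each of the players $i$ and
$k+i$ flips $s_i$ by switching strategy.

Fix an integer $T\geq1$ and let $L=kT$. Define a random walk
$z_0,z_1,\dots,z_L$ on the states as follows. Start at $z_0=0$. Step $j$
overwrites coordinate $i(j)$ with a fresh fair bit, where
$i(j)\in\{1,\dots,k\}$ and $i(j)\equiv j\pmod k$. Any $k$ consecutive steps
overwrite all the coordinates, so
\begin{equation}\label{e:mix}
\text{given }z_0,\dots,z_j,\text{ the state }z_r\text{ is uniform whenever }
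r\geq j+k.
\end{equation}
Call step $j$ a \emph{move} if $z_j\neq z_{j-1}$. Call the walk \emph{clean}
if $z_j\neq z_r$ whenever $1\leq j<r\leq L$ and $i(j)=i(r)$.

For $0\leq r\leq L$, the game $G_r$ has the following payoffs, for
$i=1,\dots,k$:
\begin{itemize}
\item Player $i$ gets $1$ if $s_1=\dots=s_i=0$.
\item Player $k+i$ gets $1$ if $s=z_j$ for some move $j\leq r$ with $i(j)=i$.
\end{itemize}
All other payoffs, including those of any remaining players, are $0$. The
hard input is $G_L$.

\begin{lemma}\label{l:end}
If the walk is clean, then every CE of $G_L$ gives the state $z_L$
probability at least $2^{-k}$.
\end{lemma}

\begin{proof}
Let $x$ be a CE and $y$ the induced distribution of the state. Let $p_i$ be
the probability that $s_1=\dots=s_i=0$, with $p_0=1$. Player $i$ earns $p_i$,
and would earn $p_{i-1}-p_i$ by always flipping. Hence $p_i\geq p_{i-1}/2$,
and so $y(0)=p_k\geq2^{-k}$.

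Because the walk is clean, player $k+i$ earns $\sum y(z_j)$, summed over the
moves $j$ with $i(j)=i$. Flipping $s_i$ leads to $z_j$ exactly from
$z_{j-1}$, so by always flipping this player would earn $\sum y(z_{j-1})$,
summed over the same moves. Steps that are not moves have $z_{j-1}=z_j$.
Adding over the second team therefore gives
\[
0\geq\sum_{i=1}^k\Flip_{k+i}(x)
=\sum_{j=1}^L\bigl(y(z_{j-1})-y(z_j)\bigr)=y(0)-y(z_L).
\]
Thus $y(z_L)\geq y(0)\geq2^{-k}$.
\end{proof}

\subsection{The End of the Walk Stays Hidden}

\begin{lemma}\label{l:hide}
Fix a deterministic algorithm that makes $T$ queries. With probability at
least $1-kT^2 2^{-k}$, the walk is clean and no query that the algorithm makes
on $G_L$ has state $z_L$.
\end{lemma}

\begin{proof}
For $1\leq t\leq T$, let $q_t$ be the $t$th query that the algorithm makes on
the game $G_{k(t-1)}$. This is a function of $z_0,\dots,z_{k(t-1)}$. By
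(\ref{e:mix}), each of the following events has probability $2^{-k}$:
\begin{itemize}
\item $q_t$ has state $z_r$, for given $t$ and $r$ with $kt\leq r\leq L$;
\item $z_j=z_r$, for given $1\leq j<r\leq L$ with $i(j)=i(r)$.
\end{itemize}
There are $k\binom T2+T$ events of the first kind and $k\binom T2$ of the
second, so at most $kT^2$ in all. Suppose that none occurs. Then the walk is
clean.

We show by induction on $t$ that the first $t$ queries are $q_1,\dots,q_t$ on
\emph{every} game $G_r$ with $r\geq k(t-1)$. The first query does not depend
on the game. Assume the statement for some $t<T$. The games $G_r$ with
$r\geq kt$ differ only at the states $z_{kt+1},\dots,z_L$, and
$q_1,\dots,q_t$ avoid these states. So all these games give the same first
$t$ answers, and lead to the same next query. One of them is $G_{kt}$, so
that query is $q_{t+1}$.

In particular the queries on $G_L$ are $q_1,\dots,q_T$, and none of them has
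state $z_L$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Fix the random choices of the algorithm. Let it query the support of its
output at the end, and truncate or pad it to exactly $T$ queries. If the walk
is clean and the original algorithm finds a CE of $G_L$ at cost at most $T$,
then by Lemma \ref{l:end} one of these queries has state $z_L$. By Lemma
\ref{l:hide}, success at cost at most $T$ thus has probability at most
$kT^2 2^{-k}$ over the walk.

Averaging over the random choices of the algorithm, we obtain a fixed walk
for which the same bound holds over those choices. Take
$T=\lfloor2^{k/2}/(2\sqrt k)\rfloor$, so that the bound is at most $1/4$. The
algorithm succeeds on this $G_L$ with probability at least $1/2$, so its cost
exceeds $T$ with probability at least $1/4$. Its expected cost is therefore
at least $T/4=\Omega(2^{n/4}/\sqrt n)$.
\end{proof}

\subsection{Outputs with Arbitrary Support}\label{s:password}

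The proofs of Theorems A and B are now complete. To stop charging for the
support, we hide a password at the end of the walk.

\bigskip

\noindent\textbf{Theorem C.} \emph{An algorithm as in Theorem B makes
$\Omega(2^{n/6}/\sqrt n)$ queries in expectation on some game with payoffs in
$\{0,1\}$, however large the support of its output.}

\bigskip

\begin{proof}
Use the same construction with $k=\lfloor n/3\rfloor$. Draw
$\pi\in\{0,1\}^k$ uniformly, independently of the walk. Let $H_\pi$ be $G_L$
with one change: for $i=1,\dots,k$, player $2k+i$ gets $1$ if $s=z_L$ and
$v_{2k+i}=\pi_i$.

Suppose that the walk is clean and $x$ is a CE of $H_\pi$. The proof of Lemma
\ref{l:end} uses only the first $2k$ players, so the state $z_L$ has positive
probability. Moreover, $\Reg_{2k+i\to\pi_i}(x)$ equals the probability that
$s=z_L$ and $v_{2k+i}\neq\pi_i$, which must therefore be $0$. So, given
$s=z_L$, the third team plays $\pi$. It follows that, for a clean walk, a
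distribution is a CE of $H_\pi$ for at most one $\pi$.

The games $H_\pi$ and $G_L$ differ only at the state $z_L$. On the event of
Lemma \ref{l:hide}, a deterministic algorithm thus receives the same first
$T$ answers for all $\pi$, and any output it gives by then does not depend on
$\pi$. Hence it succeeds within $T$ queries with probability at most
$(kT^2+1)2^{-k}$.

For $T=\lfloor2^{k/2}/(2\sqrt k)\rfloor$ and large $k$, this is at most
$3/8$. Averaging as before, we obtain a game on which the randomized
algorithm makes more than $T$ queries with probability at least $1/8$.
\end{proof}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.8em}\setlength{\itemindent}{-1.8em}}

\item Aaronson, S. (2006), ``Lower Bounds for Local Search by Quantum
Arguments,'' \emph{SIAM Journal on Computing} 35, 804--824.

\item Aldous, D. (1983), ``Minimization Algorithms and Random Walk on the
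$d$-Cube,'' \emph{Annals of Probability} 11, 403--413.

\item Aumann, R. J. (1974), ``Subjectivity and Correlation in Randomized
Strategies,'' \emph{Journal of Mathematical Economics} 1, 67--96.

\item Babichenko, Y. (2016), ``Query Complexity of Approximate Nash
Equilibria,'' \emph{Journal of the ACM} 63(4).

\item Babichenko, Y. and S. Barman (2015), ``Query Complexity of Correlated
Equilibrium,'' \emph{ACM Transactions on Economics and Computation} 3(4).

\item Erd\H{o}s, P. and J. L. Selfridge (1973), ``On a Combinatorial Game,''
\emph{Journal of Combinatorial Theory, Series A} 14, 298--301.

\item Foster, D. P. and R. V. Vohra (1997), ``Calibrated Learning and
Correlated Equilibrium,'' \emph{Games and Economic Behavior} 21, 40--55.

\item Goldberg, P. W. and M. J. Katzman (2021), ``Lower Bounds for the Query
Complexity of Equilibria in Lipschitz Games,'' arXiv:2107.03898.

\item Goldberg, P. W. and A. Roth (2016), ``Bounds for the Query Complexity
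of Approximate Equilibria,'' \emph{ACM Transactions on Economics and
Computation} 4(4).

\item Hart, S. and A. Mas-Colell (2000), ``A Simple Adaptive Procedure
Leading to Correlated Equilibrium,'' \emph{Econometrica} 68, 1127--1150.

\item Hart, S. and N. Nisan (2018), ``The Query Complexity of Correlated
Equilibria,'' \emph{Games and Economic Behavior} 108, 401--410;
arXiv:1305.4874.

\item McLennan, A. and R. Tourky (2010), ``Simple Complexity from Imitation
Games,'' \emph{Games and Economic Behavior} 68, 683--688.

\end{list}

\end{document}
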